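\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,slashed,hyperref}
\newcommand{\nn}{\nonumber}
\newcommand{\MSb}{\overline{\rm MS}}
\newcommand{\G}{\mathcal G}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\title{The QCD Static Energy at Four Loops: Exact Non-Abelian Terms using the
Large-$n_f$ Expansion and Conformal Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-Abelian part of the four-loop constant in the QCD static potential has so far only been estimated. We calculate two of its colour structures analytically, starting from the ratio of the static coupling to the minimal MOM coupling. We obtain this ratio to all orders in $\alpha_s$ at next-to-leading order in $1/n_f$. With the published four-loop gluon and ghost propagators, it gives the complete $n_f^3$ term of the four-loop static energy. For $SU(3)$, the coefficient of $n_f^3(\alpha_s/\pi)^4$ relative to the Coulomb term is $-1.62704$, whereas the asymptotic Pad\'e estimate is $-1.4429$. Using conformal symmetry, we also determine the terms $C_AC_F^kT_Fn_f$ of the ratio for every $k$ from the Adler function and the unpolarized Bjorken sum rule. Both calculations reproduce the known two- and three-loop coefficients exactly.
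\end{abstract}
\maketitle

\section{Introduction}

The energy of a static quark and antiquark is a basic input for quarkonium physics, and its comparison with lattice data is one way of measuring the strong coupling. At short distances it is the sum of the static potential and an ultrasoft contribution. The potential has been calculated at one loop~\cite{oneloop}, two loops~\cite{twoloop} and three loops~\cite{SSS,threeloop}. The ultrasoft contribution is available one order further~\cite{US}.

The missing piece at four loops is the constant $a_4$ of the potential, which the renormalization group does not fix. Ananthanarayan, Das and Alam Khan~\cite{ADK} estimated it with asymptotic Pad\'e approximants, extending ref.~\cite{CE}, and used it in a fit to lattice data. Higher orders have also been estimated from renormalons~\cite{renormalon}.

The closest exact results are those of Grozin, Henn, Korchemsky and Marquard~\cite{GHKM,Grozin}. They found the terms $(T_Fn_f)^L$ and $C_F(T_Fn_f)^{L-1}$ at every loop order $L$. These terms are Abelian and follow from the photon propagator. Their method does not reach $C_A(T_Fn_f)^{L-1}$~\cite{Grozin}, although for $SU(3)$ this structure makes up 99\% of the $n_f^2$ term at three loops. The four-loop cusp anomalous dimension~\cite{cusp} does not supply it either, because its antiparallel limit corresponds to the three-loop potential. To our knowledge, no term of the constant $a_4$ that contains $C_A$ has been calculated.

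This article contains the following results.
\begin{itemize}
\item The ratio of the static coupling to the minimal MOM coupling~\cite{vSMS} is derived to all orders in $\alpha_s$ at next-to-leading order in $1/n_f$. The two schemes were compared at fixed order in ref.~\cite{KM}.
\item The $C_A(T_Fn_f)^3$ term of $a_4$ is found in closed form. This completes the $n_f^3$ term of the four-loop static energy and tests the Pad\'e estimate.
\item The terms $C_AC_F^kT_Fn_f$ of the ratio are derived for all $k$. The case $k=2$ fixes a second new colour structure of $a_4$.
\end{itemize}

Section~\ref{sec:def} sets the notation. In section~\ref{sec:ratio} we write the ratio of couplings as a single momentum integral, and in section~\ref{sec:gen} we evaluate it. The $n_f^3$ term is assembled in section~\ref{sec:nf3}, and section~\ref{sec:conf} treats the terms with one quark loop. Sections~\ref{sec:disc} and~\ref{sec:sum} contain a discussion and a summary. The published propagators are listed in appendix~\ref{app:input}, the one-loop integrals in appendix~\ref{app:G}, and one expansion coefficient is calculated in appendix~\ref{app:m1}.

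\section{The Perturbative Static Energy and the Minimal MOM Coupling\label{sec:def}}

Consider QCD with $n_f$ massless flavours and put $N=T_Fn_f$. Let $a=\alpha_s(q)/(4\pi)$ be the $\MSb$ coupling at the momentum transfer $q$. The static potential is
\begin{equation}
V(q)=-\frac{16\pi^2C_F}{q^2}\,a_V,\qquad a_V=a\Big(1+\sum_{L\ge1}a_La^L\Big).
\end{equation}
In the notation of ref.~\cite{ADK}, $T^{\rm pert}_{L,0,0}=a_L/4^L$. The ultrasoft contribution, and the infrared logarithms in $a_L$ that it cancels, carry at least three powers of $C_A$~\cite{US}. The potential and the energy therefore agree in all the colour structures studied here.

The minimal MOM coupling~\cite{vSMS} is built from the Landau-gauge gluon and ghost dressing functions $Z_g$ and $Z_c$:
\begin{equation}
\bar a=a\,Z_g(q^2)Z_c(q^2)^2=a\Big(1+\sum_{L\ge1}D_La^L\Big).\label{MM}
\end{equation}
By Taylor's non-renormalization theorem~\cite{Taylor}, the same product may be formed from bare quantities. The $D_L$ are known through $L=4$ for a general gauge group~\cite{CR,vSMS,RUVV}. It is thus enough to calculate $a_V/\bar a$. The advantage is that the most difficult diagrams, those of the gluon self-energy, cancel in this ratio.

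\section{The Ratio of Couplings at Large $n_f$\label{sec:ratio}}

\subsection{Diagrams}

We use bare Euclidean perturbation theory in Landau gauge, with $d=4-2\epsilon$, $D_\mu=\partial_\mu-iA_\mu$, $A(x)=\int_pe^{ipx}A(p)$ and $\int_p=\int d^dp/(2\pi)^d$. Integrating out the quarks gives the action
\begin{align}
S&=\frac1{4g_0^2}\int F^a_{\mu\nu}F^a_{\mu\nu}-n_f\,{\rm Tr}\ln\slashed D\nn\\
&=\frac12\int K_{\mu\nu}(p)A^a_\mu(p)A^a_\nu(-p)
-\frac i6f^{abc}\int\Gamma_{\mu\nu\rho}(p_1,p_2,p_3)A^a_\mu(p_1)A^b_\nu(p_2)A^c_\rho(p_3)+\dots
\label{action}
\end{align}
Furry's theorem excludes a $d^{abc}$ term. Gauge invariance of $S$ implies
\begin{equation}
K_{\mu\nu}(p)=h(p^2)(p^2\delta_{\mu\nu}-p_\mu p_\nu),\qquad
p_{1\mu}\Gamma_{\mu\nu\rho}=K_{\nu\rho}(p_3)-K_{\nu\rho}(p_2),\label{ward}
\end{equation}
and the cyclic permutations of the second identity. At fixed $n_fg_0^2$ the action is proportional to $n_f$, so its loop expansion is the $1/n_f$ expansion.

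From now on $q^2=1$. At leading order in $1/n_f$ and for $\epsilon\to0$,
\begin{equation}
\frac1{16\pi^2h(x)}=\bar a f(x),\qquad f(x)=\frac1{1+b\ln x},\qquad b=-\frac43N\bar a .
\end{equation}
All expressions are power series in $b$, so the pole of $f$ plays no role.

Let $\eta$ be the unit vector in the time direction, so that $\eta\cdot q=0$. Define
\begin{equation}
p_1=k,\quad p_2=-k-q,\quad p_3=q,\quad x_i=p_i^2,\quad \omega=\eta\cdot k,\quad
\kappa=k^2-(k\cdot q)^2,\quad d_i=\frac1{x_ih(x_i)} .
\end{equation}
The time components of the propagators are $P_i=d_i(1-\omega^2/x_i)$ for $i=1,2$, and $P_3=d_3$.

By non-Abelian exponentiation~\cite{webs}, $-V/C_F=U_1+U_2+U_3+O(n_f^{-3})$. Here $U_1=g_0^2Z_g$ is the exchange of one fully dressed gluon, $U_2$ contains two crossed gluons, and $U_3$ contains one vertex $\Gamma$.

The diagrams of $U_2$ have the relative colour factor $-C_A/2$. For two exchanged gluons spanning the times $\tau_1$ and $\tau_2$, the crossed ordering has weight $|\tau_1-\tau_2|/2$. A gluon spanning a time $\tau$ on one line encloses the exchanged gluon with weight $|\tau|/2$, and comes with the opposite sign. We have $|\tau|/2=-\int\frac{d\omega}{2\pi}e^{i\omega\tau}/\omega^2$, where $1/\omega^2$ is the Hadamard finite part. Hence
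\begin{equation}
U_2=\frac{C_A}2\int_k\frac{P_1P_2-P_3(P_1+P_2)}{\omega^2}.
\end{equation}

In $U_3$, one line supplies the commutator term $-\frac i2f^{abc}T^c\int_{t_1>t_2}A_0^a(t_1)A_0^b(t_2)$ of the ordered exponential, and the other supplies $iT^d\int A_0^d$. The three-gluon correlator is $-if^{abd}\Gamma$ times three propagators, and the ordered time integral gives $i/(\omega+i0)$. Adding the two lines,
\begin{equation}
U_3=-C_A\int_kd_1d_2d_3\,\frac{\Gamma(e_1,e_2,\eta)}\omega,\qquad
e_1=\eta-\frac{\omega p_1}{x_1},\quad e_2=\eta+\frac{\omega p_2}{x_2}.
\end{equation}
With $h_i=h(x_i)$, eq.~(\ref{ward}) gives
\begin{equation}
\frac{\Gamma(e_1,e_2,\eta)}\omega=\frac{\Gamma_{000}}\omega
+\frac{h_2(x_2-\omega^2)-h_3}{x_1}+\frac{h_1(x_1-\omega^2)-h_3}{x_2}+\frac{h_3\,\omega^2}{x_1x_2}.
\end{equation}

The ghost dressing function at this order is $Z_c=1+C_A\int_kd_1\kappa/(x_1x_2)$. Since $a_V/\bar a=1+(U_2+U_3)/d_3-2(Z_c-1)$, we obtain
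\begin{align}
\frac{a_V}{\bar a}-1=C_A\int_k\bigg\{&\frac{d_1d_2/d_3-d_1-d_2}{2\omega^2}
+\frac{d_1d_2}{2d_3}\,\frac{x_1+x_2-\omega^2}{x_1x_2}-\frac{d_1}{2x_1}-\frac{d_2}{2x_2}\nn\\
&+(d_1+d_2)\frac{\omega^2-\kappa}{x_1x_2}-d_1d_2\frac{\Gamma_{000}}\omega\bigg\}+O(n_f^{-2}).
\label{ratio}
\end{align}

\subsection{Removal of the regulator}

We may average over the directions of $\eta$ orthogonal to $q$. This replaces $\omega^2$ by $\kappa/(d-1)$ and $\omega^{-2}$ by $-(d-3)/\kappa$. The singularities of order $p_i^{-4}$ at $p_1\to0$ and $p_2\to0$ cancel in the braces. The region $x_1<X$ can therefore be integrated directly in $d=4$.

At large $x=k^2$, the Ward identity $\Gamma_{\mu\nu\rho}(k,-k,0)=\partial K_{\mu\nu}/\partial k_\rho$ gives $\Gamma_{000}/\omega\to2h'(x)(x-\omega^2)$. Averaging over the direction of $k$ sends $\omega^2\to x/d$, $\omega^{-2}\to-(d-2)/x$ and $\kappa\to(d-1)x/d$. The leading behaviour of the braces is then
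\begin{equation}
\frac{2(d-1)}{d\,x^2}\Big(\frac{d-4}2+x\frac{\partial}{\partial x}\Big)\frac1{h(x)},\label{tail}
\end{equation}
where the derivative term comes from $\Gamma_{000}$. With the measure $x^{d/2-1}dx$, this is a total derivative of $x^{-\epsilon}/h(x)$. For $\epsilon>0$ that function vanishes at infinity at each order in $g_0^2$. The region $x_1>X$ thus contributes $-\frac32C_A\bar af(X)$ as $\epsilon\to0$, up to terms that vanish as $X\to\infty$.

Writing $f_i=f(x_i)$ and $\Gamma_{000}=4N\omega F/(16\pi^2)$, we have shown that
\begin{equation}
\frac{a_V}{\bar a}=1+C_A\bar a\,\rho(b)+O(n_f^{-2}),\qquad
\rho(b)=\lim_{X\to\infty}\bigg[\int_{x_1<X}\frac{d^4k}{\pi^2}\Big(\mathcal I+3b\frac{f_1f_2}{x_1x_2}F\Big)-\frac32f(X)\bigg],
\label{rho}
\end{equation}
where
\begin{equation}
\mathcal I=-\frac1{2\kappa}\Big(\frac{f_1f_2}{x_1x_2}-\frac{f_1}{x_1}-\frac{f_2}{x_2}\Big)
+\frac{f_1f_2(x_1+x_2-\kappa/3)}{2x_1^2x_2^2}-\frac{f_1}{2x_1^2}-\frac{f_2}{2x_2^2}
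-\frac{2\kappa}{3x_1x_2}\Big(\frac{f_1}{x_1}+\frac{f_2}{x_2}\Big).
\end{equation}

\section{All-Order Solution\label{sec:gen}}

\subsection{Generating functions}

As is usual for bubble chains~\cite{chains}, we replace $f_1\to x_1^{-u}$ and $f_2\to x_2^{-v}$. The linear map
\begin{equation}
\mathcal L:\quad u^mv^n\mapsto m!\,n!\,b^{m+n}
\end{equation}
undoes this replacement. We shall use
\begin{equation}
s=u+v,\qquad W=x_1^{-u}x_2^{-v},\qquad \av g=\int\frac{d^4k}{\pi^2}\frac{W g}{x_1x_2},\qquad
\G=\frac{\Gamma(1-u)\Gamma(1-v)\Gamma(1+s)}{\Gamma(1+u)\Gamma(1+v)\Gamma(1-s)} .
\end{equation}
With $O_n$ denoting terms of total degree at least $n$ in $u$ and $v$,
\begin{equation}
\ln\G=-2\zeta_3\,uvs-2\zeta_5\,uvs(s^2-uv)+O_7 .\label{lnG}
\end{equation}

The cut-off integrals in eq.~(\ref{rho}) are holomorphic near $u=v=0$. For small negative $u$ and $v$, every term of $\mathcal I$ is separately integrable at small momenta. Its cut-off integral approaches its analytically continued value plus a multiple of $X^{-u}$ or $X^{-v}$. These multiples cancel in the sum, because by eq.~(\ref{tail}) $\mathcal I$ has no $k^{-4}$ tail in $d=4$. Equation~(\ref{Gn}) then gives the integral of $\mathcal I$:
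\begin{align}
B_1={}&\G\Big[\frac{s}{2uv}+\frac1{2(1+u)}+\frac1{2(1+v)}-\frac1{4(1+u)(1+v)(1-s)}\Big]\nn\\
&-\frac1{u(1-u^2)(2-u)}-\frac1{v(1-v^2)(2-v)} .\label{B1}
\end{align}

For the quark triangle put $B_2=3\av F$, which converges for small $u,v$ with $s>0$. The angular average of $3F$ tends to $-3/2$ at infinity, so the cut-off integral approaches $B_2+\frac3{2s}X^{-s}$. Since $b\,\mathcal L[(1-X^{-s})/s]=1-f(X)$, the cut-off drops out of eq.~(\ref{rho}):
\begin{equation}
\rho(b)=-\frac32+\mathcal L[B_1]+b\,\mathcal L\Big[B_2+\frac3{2s}\Big].\label{rhoB}
\end{equation}
It remains to calculate $B_2$.

\subsection{The quark triangle}

Expanding the logarithm in eq.~(\ref{action}) gives
\begin{equation}
\Gamma_{000}=N\int_l\frac{{\rm tr}[\gamma_0\slashed l_1\gamma_0\slashed l_3\gamma_0\slashed l_2]}{l_1^2l_2^2l_3^2},
\qquad l_1=l,\quad l_3=l+p_1,\quad l_2=l-q .
\end{equation}
With $E=\eta\cdot l$, the trace equals
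\begin{equation}
4\Big[4E^2(E+\omega)+\frac E2(x_1+x_2)+\frac{E+\omega}2-E\,l_3^2-\Big(E+\frac\omega2\Big)(l_1^2+l_2^2)\Big].\label{trace}
\end{equation}
The last two terms give bubble integrals which vanish by symmetry. For the others we introduce Feynman parameters with $\alpha_1+\alpha_2+t=1$ and $d\alpha=d\alpha_1dt$, and define
\begin{gather}
\Delta=t(\alpha_1x_1+\alpha_2x_2)+\alpha_1\alpha_2,\qquad
I_n=\int d\alpha\,\frac{t^n}\Delta,\qquad H=-2\int d\alpha\,(1-3t)\ln\Delta,\nn\\
Y=x_1+x_2-1,\qquad\delta=x_1-x_2,\qquad\lambda=4\kappa=2Y+1-\delta^2,\qquad\ell=\delta\ln\frac{x_1}{x_2}.
\end{gather}
The shift of the loop momentum sends $E\to E-t\omega$. The ultraviolet pole is proportional to $\int d\alpha\,(1-3t)=0$, and we find
\begin{equation}
F=H+\tfrac12I_0-\tfrac12(Y+2)I_1+4\omega^2(I_2-I_3).\label{F1}
\end{equation}

These integrals satisfy linear relations. The constant vector field $\partial_t-\frac{1-\delta}2\partial_{\alpha_1}-\frac{1+\delta}2\partial_{\alpha_2}$ is tangent to the simplex and maps $\Delta$ to $(Y-\lambda t)/2$. For any polynomial $\varphi(t)$, the divergence theorem therefore gives
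\begin{equation}
\int d\alpha\Big[\varphi'\ln\Delta+\varphi\,\frac{Y-\lambda t}{2\Delta}\Big]
=2\varphi(0)+\int_0^1dt\,\varphi\Big[\ln(t-t^2)+\frac{\ln(x_1x_2)+\ell}2\Big].\label{stokes}
\end{equation}
Next, the projective rescaling $t\to t/\sigma$ shows that $I_n(\sigma x_1,\sigma x_2)=\int d\alpha\,t^n[\sigma(1-t)+t]^{-n-1}/\Delta$. With $\theta=x_1\partial_{x_1}+x_2\partial_{x_2}$, we thus have
\begin{equation}
\theta I_n=(n+1)(I_{n+1}-I_n),\qquad\theta Y=Y+1,\qquad\theta\lambda=2(\lambda-Y),\qquad\theta\ell=\ell .
\end{equation}
Taking $\varphi=1$ in eq.~(\ref{stokes}), applying $\theta$, and then applying $(1+\theta)/2$ gives in turn
\begin{align}
\lambda I_1&=YI_0-(1+\delta)\ln x_1-(1-\delta)\ln x_2,\label{R1}\\
2\lambda I_2&=3YI_1+I_0-2-\ell,\label{R2}\\
3\lambda I_3&=5YI_2+2I_1-1-\ell.\label{R3}
\end{align}
The choice $\varphi=3t^2-2t$, followed by eqs.~(\ref{R2}) and~(\ref{R3}), gives
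\begin{equation}
H=-\tfrac16+YI_1-(\tfrac32Y+\lambda)I_2+\tfrac32\lambda I_3
=\tfrac13-\tfrac12I_0+(1-\tfrac12Y)I_1+YI_2 .
\end{equation}
Consequently
\begin{equation}
F=\tfrac13+Y(I_2-I_1)+4\omega^2(I_2-I_3),\label{F2}
\end{equation}
and $4\omega^2$ may be replaced by $\lambda/3$ inside $\av{\cdots}$.

\subsection{Reduction to one master integral}

The measure is $d^4k=\frac\pi2\sqrt\lambda\,dx_1dx_2$ on $\lambda>0$. For small $u,v$ with $s>0$, the integral of $\theta(W\lambda^{3/2}I_n)$ over $\ln x_1$ and $\ln x_2$ vanishes. Hence
\begin{equation}
(n+1)\av{\lambda I_{n+1}}=(s+n-2)\av{\lambda I_n}+3\av{YI_n}.\label{ibp}
\end{equation}
The case $n=2$ and eq.~(\ref{R3}) imply $2\av{YI_2}=s\av{\lambda I_2}-2\av{I_1}+\av1+\av\ell$. We use these relations and eq.~(\ref{R2}) to eliminate $\av{\lambda I_3}$, $\av{YI_2}$ and $\av{YI_1}$ from $3\av F$:
\begin{equation}
B_2=\av{I_0}-2\av{I_1}-\big(1-\tfrac23s\big)\av{\lambda I_2}.\label{B2a}
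\end{equation}

Let $\phi_i$ be the angle opposite to $|p_i|$ in the triangle formed by the three momenta, and let $c_i=\cot\phi_i$. Then
\begin{equation}
(c_1,c_2,c_3)=\frac{(1-\delta,\ 1+\delta,\ Y)}{\sqrt\lambda},\qquad c_1c_2+c_2c_3+c_1c_3=1,\qquad
x_i=\frac{\sin^2\phi_i}{\sin^2\phi_3},
\end{equation}
and $d\ln x_1\,d\ln x_2=4\,d\phi_1d\phi_2$. The scalar triangle has the known form~\cite{DT}
\begin{equation}
\Psi\equiv\sqrt\lambda\,I_0=2\sum_{i=1}^3{\rm Cl}_2(2\phi_i),\qquad{\rm Cl}_2(\phi)=\sum_{n\ge1}\frac{\sin n\phi}{n^2}.
\end{equation}
Our master integral is
\begin{equation}
M(u,v)=\av{c_1c_2I_0}=\frac2\pi\int_{\phi_i>0}d\phi_1d\phi_2\;
\frac{c_1c_2\,\Psi\,(\sin\phi_3)^{2s}}{(\sin\phi_1)^{2u}(\sin\phi_2)^{2v}},\qquad\phi_3=\pi-\phi_1-\phi_2 .\label{M}
\end{equation}
Because ${\rm Cl}_2$ is odd, periodic and H\"older continuous, $|\Psi|\le C_\gamma(\min_i\sin\phi_i)^\gamma$ for every $\gamma<1$. Thus $M$ is holomorphic near the origin. Permuting the angles gives
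\begin{equation}
M_1\equiv\av{c_2c_3I_0}=M(v,-s),\qquad M_2\equiv\av{c_1c_3I_0}=M(u,-s),\qquad M+M_1+M_2=\av{I_0}.\label{sym}
\end{equation}

At fixed $\phi_2$ we have $\partial_{\phi_1}W=-2(uc_1+sc_3)W$, $\partial_{\phi_1}c_3=1+c_3^2$ and $\partial_{\phi_1}\Psi=-2\ln x_1$. We integrate $\partial_{\phi_1}(Wc_2\Psi)$, its image under $1\leftrightarrow2$, and $\partial_{\phi_1}(Wc_3\Psi)$. For $s>0$ the bound on $\Psi$ removes the boundary terms. A factor $\ln x_1$ acts as $-\partial_u$, so the terms without $\Psi$ follow from eq.~(\ref{oneloop}). The three identities are
\begin{gather}
uM+sM_1=-\frac{\partial_u\G}v,\qquad vM+sM_2=-\frac{\partial_v\G}u,\label{ang1}\\
\av{I_0}+(1-2s)\av{c_3^2I_0}-2uM_2=-2\,\partial_u\frac\G s .\label{ang2}
\end{gather}
Multiplying eq.~(\ref{R1}) by $1/\lambda$ and by $Y/\lambda$, and using eq.~(\ref{oneloop}) again, we also have
\begin{equation}
\av{I_1}=\frac{M_1+M_2}2-\frac{\partial_u\G}v-\frac{\partial_v\G}u,\qquad
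\av{YI_1}=\av{c_3^2I_0}+\partial_u\big[(1-2u)\av1\big]+\partial_v\big[(1-2v)\av1\big].
\end{equation}
Finally, $\av\ell=(\partial_v-\partial_u)\av\delta$. In terms of $\Sigma=(\partial_u+\partial_v)\ln\G$ and $\Omega=(u\partial_u+v\partial_v)\ln\G$, these equations give
\begin{gather}
\av1=\frac\G{s(1-s)},\qquad\av\ell=\frac{2+2\Omega-s\Sigma}{2-s}\av1,\qquad
\av{I_0}=-\frac{\G\,\Omega}{uvs},\qquad\av{I_1}=\frac{(1+2s)\av{I_0}-M}2,\nn\\
\av{YI_1}=\frac1{1-2s}\Big[(2-\Sigma)\av1-\av{I_0}-\frac{2uv}sM\Big]-2\Omega\av1 .\label{moments}
\end{gather}
By eqs.~(\ref{R2}) and~(\ref{B2a}),
\begin{equation}
B_2=M-2s\av{I_0}-\Big(\frac12-\frac s3\Big)\Big(3\av{YI_1}+\av{I_0}-2\av1-\av\ell\Big).\label{B2}
\end{equation}
Equations~(\ref{B1}), (\ref{rhoB}), (\ref{moments}) and~(\ref{B2}) express $\rho(b)$ to all orders through $\Gamma$ functions and the convergent integral~(\ref{M}).

\section{The $n_f^3$ Term of the Four-Loop Contribution\label{sec:nf3}}

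At four loops we need $M$ through second order. It is symmetric in $u$ and $v$, so it is a series in $s$ and $uv$. At $s=0$, eq.~(\ref{ang1}) gives $M=-\partial_u\G/(uv)=2\zeta_3-2\zeta_5uv+O_4$. Therefore
\begin{equation}
M=2\zeta_3+m_1s+m_2s^2-2\zeta_5\,uv+O_3 .
\end{equation}
By eqs.~(\ref{lnG}) and~(\ref{moments}),
\begin{equation}
\av{I_0}=6\zeta_3+10\zeta_5(s^2-uv)+O_3 .\label{kite}
\end{equation}
The quadratic part of the sum rule~(\ref{sym}) now reads $(2m_2+2\zeta_5)(s^2-uv)=10\zeta_5(s^2-uv)$, which fixes $m_2$. The constant $m_1$ is calculated in appendix~\ref{app:m1}. The values are
\begin{equation}
m_1=12\zeta_4,\qquad m_2=4\zeta_5 .
\end{equation}

Up to $O_3$, the other ingredients of eq.~(\ref{B2}) are
\begin{align}
\av1&=\frac1s+1+s+s^2-2\zeta_3uv,\qquad
\av\ell=\frac1s+\frac32+\frac74s+\frac{15}8s^2+\zeta_3(s^2-6uv),\nn\\
\av{YI_1}&=\frac2s+6+14s+30s^2-\zeta_3(6+10s+18s^2-12uv)-24\zeta_4uv-10\zeta_5(s^2-uv).\label{exp}
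\end{align}
It follows that
\begin{align}
B_2+\frac3{2s}={}&8\zeta_3-\frac{25}4+\Big(12\zeta_4-\zeta_3-\frac{343}{24}\Big)s
+\Big(14\zeta_5+\frac{35}2\zeta_3-\frac{485}{16}\Big)s^2\nn\\
&+(36\zeta_4-23\zeta_3-12\zeta_5)\,uv+O_3 .\label{B2exp}
\end{align}
The map $\mathcal L$ sends $s\mapsto2b$, $s^2\mapsto6b^2$, $uv\mapsto b^2$ and $uvs\mapsto4b^3$. Expanding eq.~(\ref{B1}) gives
\begin{equation}
\mathcal L[B_1]=\frac14-\frac94b-\Big(\frac12+6\zeta_3\Big)b^2-\Big(\frac{119}8+6\zeta_3\Big)b^3+O(b^4).\label{LB1}
\end{equation}
The coefficients of $\rho(b)=\sum_n\rho_nb^n$ are thus
\begin{equation}
\rho_0=-\frac54,\quad\rho_1=-\frac{17}2+8\zeta_3,\quad\rho_2=-\frac{349}{12}-8\zeta_3+24\zeta_4,\quad
\rho_3=-\frac{787}4+76\zeta_3+36\zeta_4+72\zeta_5 .\label{rhon}
\end{equation}

To convert to the $\MSb$ scheme, put $z=Na$. In the term $C_A\bar a^2\rho(b)$ of $a_V$ it suffices to use $\bar a=a/(1+\frac{20}9z)$, so that
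\begin{equation}
\sum_{L\ge1}(a_L-D_L)\big|_{C_AN^{L-1}}\,z^{L-1}=\sum_{n\ge0}\rho_n\frac{(-\frac43z)^n}{(1+\frac{20}9z)^{n+2}} .\label{convert}
\end{equation}
The terms $N^L$ and $C_FN^{L-1}$ of $a_L$ equal those of $D_L$. Table~\ref{tab} lists the two parts of the $C_A$ term.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\hline
$L$&$D_L$, from appendix~\ref{app:input}&$a_L-D_L$, from eq.~(\ref{convert})\\
\hline
1&$\frac{169}{36}$&$-\frac54$\\
2&$-\frac{3166}{81}-8\zeta_3$&$\frac{152}9-\frac{32}3\zeta_3$\\
3&$\frac{47965}{243}+\frac{592}9\zeta_3$&$-\frac{1312}9+\frac{512}9\zeta_3+\frac{128}3\zeta_4$\\
4&$-\frac{5370989}{6561}-\frac{3680}9\zeta_3+\frac{640}{27}\zeta_5$&
$\frac{959824}{729}-\frac{3328}9\zeta_3-\frac{12544}{27}\zeta_4-\frac{512}3\zeta_5$\\
\hline
\end{tabular}
\caption{\label{tab}Coefficients of $C_A(T_Fn_f)^{L-1}$.}
\end{table}

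The last row gives our main result:
\begin{equation}
\boxed{\begin{aligned}
a_4={}&\Big(\frac{20}9\Big)^4(T_Fn_f)^4
+\Big(\frac{3267427}{6561}-\frac{2336}3\zeta_3-\frac{12544}{27}\zeta_4-\frac{3968}{27}\zeta_5\Big)C_A(T_Fn_f)^3\\
&+\Big(-\frac{295702}{243}+\frac{7712}9\zeta_3+\frac{1280}9\zeta_5\Big)C_F(T_Fn_f)^3+O(n_f^2).
\end{aligned}}\label{main}
\end{equation}
The $C_A$ coefficient, $-1093.22$, is new. The $C_F$ coefficient, $-39.377$, agrees with refs.~\cite{GHKM,Grozin}. For $SU(3)$,
\begin{equation}
a_4\big|_{n_f^3}=-\frac{280997}{17496}-\frac{4028}{27}\zeta_3-\frac{1568}9\zeta_4-\frac{848}{27}\zeta_5=-416.522,\qquad
T_{4,0,0}\big|_{n_f^3}=-1.62704 .\label{su3}
\end{equation}

\section{Terms with One Quark Loop from Conformal Symmetry\label{sec:conf}}

We now turn to the colour structures $C_AC_F^kN$. In the potential, a relative factor $C_F$ arises only from a gluon with both ends on a quark loop~\cite{SSS}, and the same is true of $\bar a$. The coefficient of $C_AC_F^kN$ is therefore given by the diagrams of the $C_AN$ term with $k$ Abelian gluons inside the quark loop.

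In other words, $K$ and $\Gamma$ are replaced by correlators of conserved non-Abelian currents in quenched massless QED with coupling $y=C_F\bar a$. Equations~(\ref{ratio}) and~(\ref{tail}) used only the Ward identities, so they continue to hold at first order in $N$.

We use two established facts. Current correlators in quenched massless QED are conformally invariant at separated points~\cite{conformal}. Also, a conformal three-point function of conserved vector currents with colour factor $f^{abc}$ is a linear combination of those of free fermions and free scalars~\cite{JJJ}. By dimensional analysis and Bose symmetry, the only possible contact term is the tree vertex, for which $\Gamma_{000}=0$.

Normalize the scalars to have the same two-point function as the fermions. In eq.~(\ref{rho}) we must then replace
\begin{equation}
F\to\nu_FF+\nu_SF^S,\qquad f(x)\to1-(\nu_F+\nu_S)\,b\ln x .
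\end{equation}
The sum $\nu_F+\nu_S$ is the quenched Adler function $\mathcal A(y)$.

A second condition follows by the short-distance argument of Crewther~\cite{Crewther}. When two currents approach each other, the three-point function becomes the coefficient of $f^{abc}J^c$ in their operator product times the two-point function. One tensor component of this coefficient is the coefficient function $\mathcal C(y)$ of the unpolarized Bjorken sum rule for the structure function $F_1$. It equals $1$ for free fermions and $0$ for free scalars, whose $F_1$ vanishes. Hence
\begin{equation}
\nu_F=\mathcal A\,\mathcal C,\qquad\nu_S=\mathcal A\,(1-\mathcal C).
\end{equation}
The published expansions are~\cite{Adler,Bjorken}
\begin{equation}
\mathcal A=1+3y-\tfrac32y^2+O(y^3),\qquad\mathcal C=1-2y+11y^2+O(y^3).
\end{equation}

It remains to integrate $F^S$. Four complex scalars have the two-point function of one Dirac fermion, and their seagull vertex does not contribute to $f^{abc}$. The trace~(\ref{trace}) is thus replaced by $-8E(2E+\omega)^2$. Together with eq.~(\ref{F1}), this gives
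\begin{equation}
F^S=-2H+2\omega^2(I_1-4I_2+4I_3),\qquad F^S+2F=I_0+(2\omega^2-Y-2)I_1 .
\end{equation}
Equation~(\ref{ibp}) with $n=1$ and eq.~(\ref{R2}) imply $(1-s)\av{\lambda I_1}=2\av1+\av\ell-\av{I_0}$. Hence $\av{\lambda I_1}=\frac3s+\frac{13}2-6\zeta_3+O_1$. Using also $\av{I_1}=2\zeta_3+O_1$ and eqs.~(\ref{kite}), (\ref{exp}) and~(\ref{B2exp}), we get
\begin{equation}
3\av{F^S}=3\av{I_0}+\tfrac12\av{\lambda I_1}-3\av{YI_1}-6\av{I_1}-2B_2=-\frac3{2s}-\frac94+5\zeta_3+O_1 .
\end{equation}
Adding the $-9/4$ from eq.~(\ref{LB1}), the scalar counterpart of $\rho_1$ is $5\zeta_3-\frac92=\rho_1+4-3\zeta_3$. The terms $C_AC_F^kN$ of $a_V/\bar a$, expanded in $\bar a$, therefore sum to
\begin{align}
&-\frac43C_AN\bar a^2\,\mathcal A(y)\Big[8\zeta_3-\frac{17}2+(4-3\zeta_3)\big(1-\mathcal C(y)\big)\Big]\nn\\
&\qquad=C_AN\bar a^2\Big[\frac{34}3-\frac{32}3\zeta_3+\Big(\frac{70}3-24\zeta_3\Big)C_F\bar a
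+\Big(\frac{29}3-4\zeta_3\Big)C_F^2\bar a^2+\dots\Big].\label{quenched}
\end{align}

On converting to the $\MSb$ scheme, the only further contribution to these colour structures comes from $\rho_0C_A\bar a^2$. With $D_3|_{C_F^2N}$ from appendix~\ref{app:input}, the four-loop coefficient is
\begin{equation}
a_4\big|_{C_AC_F^2N}=D_4\big|_{C_AC_F^2N}-\frac{628}9-\frac{752}3\zeta_3+400\zeta_5 .\label{second}
\end{equation}
Here $D_4$ is the Landau-gauge conversion coefficient in appendix~B of ref.~\cite{RUVV}, which we do not reprint.

\section{Discussions\label{sec:disc}}

\subsection{Comparison with lower orders}

No known coefficient of the potential entered the derivation, so the lower orders are independent tests. The first three rows of table~\ref{tab} add up to
\begin{equation}
a_1\big|_{C_A}=\frac{31}9,\qquad a_2\big|_{C_AN}=-\frac{1798}{81}-\frac{56}3\zeta_3,\qquad
a_3\big|_{C_AN^2}=\frac{12541}{243}+\frac{368}3\zeta_3+\frac{64\pi^4}{135}.
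\end{equation}
Similarly, eq.~(\ref{quenched}) gives
\begin{equation}
a_3\big|_{C_AC_FN}=D_3\big|_{C_AC_FN}-\frac52D_2\big|_{C_FN}+\frac{70}3-24\zeta_3
=-\frac{71281}{162}+264\zeta_3+80\zeta_5 .
\end{equation}
All four values coincide with the diagrammatic results in eqs.~(4) and~(6) of ref.~\cite{SSS}. In particular, the $\pi^4$ in $a_3|_{C_AN^2}$ comes entirely from the slope $m_1$ of the master integral.

\subsection{Test of the Pad\'e estimate}

Write $T_L=T^{\rm pert}_{L,0,0}=\tau^Ln_f^L+t_Ln_f^{L-1}+\dots$ with $\tau=-5/18$, and let $\beta_i$ be the $\MSb$ coefficients as normalized in ref.~\cite{ADK}. The estimate of that reference is
\begin{align}
T_4^{\text{Pad\'e}}={}&\frac{52T_1^4-113T_2T_1^2+46T_2^2+24T_3T_1}9
+\frac{\beta_1}{\beta_0}\,\frac{117T_1^3-160T_2T_1+43T_3}9\nn\\
&+\frac{62\beta_2}{9\beta_0}(T_2-T_1^2)+O(n_f^2).
\end{align}
Its $n_f^4$ term is exact. At large $n_f$ we have $\beta_1/\beta_0=O(1)$ and $\beta_2/\beta_0=O(n_f)$, and the leading powers cancel in the factors multiplying these ratios. Only the first fraction therefore contributes to $n_f^3$. With $t_1=31/12$, $t_2=-4.14714$ and $t_3=2.90609$,
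\begin{equation}
t_4^{\text{Pad\'e}}=\tfrac23t_1\tau^3-\tfrac73t_2\tau^2+\tfrac83t_3\tau=-1.4429 .
\end{equation}
The exact value is $t_4=-1.62704$. The estimate has the right sign and is 11\% too small in magnitude.

\subsection{The five-loop $\beta$-function in the V-scheme}

Define $da_V/d\ln q^2=-\sum_i\beta_i^Va_V^{i+2}$, and define $\bar\beta_i$ in the same way for $\bar a$. At our order, $1/a_V=1/\bar a-C_A\rho(b)$ and $db/d\ln q^2=-b^2$. Hence
\begin{equation}
\beta^V_{n+1}-\bar\beta_{n+1}=n\rho_nC_A\big(-\tfrac43N\big)^{n+1}+O(n_f^n).
\end{equation}
For $SU(3)$, ref.~\cite{RUVV} gives $\bar\beta_4|_{n_f^4}=(2617+304\zeta_3-1760\zeta_5)/27$. The highest power of $n_f$ at five loops therefore has the coefficient
\begin{equation}
\beta_4^V\big|_{n_f^4}=-\frac{6827}{27}+\frac{3952}{27}\zeta_3+64\zeta_4+\frac{1696}{27}\zeta_5=57.50 .\label{betaV}
\end{equation}

\subsection{What remains unknown}

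We have not calculated the whole of $a_4$. The terms with two or more powers of $C_A$, the term $C_AC_FN^2$ and the quartic Casimir terms lie outside both methods. Judging from three loops, the terms with few powers of $n_f$ will dominate at $n_f=2$ or $3$. A four-loop fit to lattice data thus still needs an estimate for them, and we do not attempt such a fit. Equation~(\ref{su3}) is an exact constraint that the estimate can be required to satisfy.

\section{Summary\label{sec:sum}}

Dividing the static coupling by the minimal MOM coupling removes the gluon self-energy and leaves integrals that can be done analytically. This has led to the following results.
\begin{itemize}
\item In sections~\ref{sec:ratio} and~\ref{sec:gen} we obtained the ratio at next-to-leading order in $1/n_f$, to all orders in $\alpha_s$. Its first four coefficients are in eq.~(\ref{rhon}).
\item In section~\ref{sec:nf3} we obtained the complete $n_f^3$ term of the four-loop static energy, eq.~(\ref{main}).
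\item In section~\ref{sec:conf} we summed the terms $C_AC_F^kT_Fn_f$ of the ratio, eq.~(\ref{quenched}), and thereby fixed the $C_AC_F^2T_Fn_f$ term of $a_4$, eq.~(\ref{second}).
\item In section~\ref{sec:disc} we recovered the known lower orders, tested the Pad\'e estimate, and derived the $n_f^4$ term of the five-loop V-scheme $\beta$-function, eq.~(\ref{betaV}).
\end{itemize}

\appendix

\section{The Gluon and Ghost Propagators\label{app:input}}

In Landau gauge at $\mu=q$, with $z=Na$ and $J=1+\frac{20}9z$, the $\MSb$ dressing functions through order $1/n_f$ are
\begin{equation}
Z_g^{-1}=J+a\,[C_A\pi_A(z)+C_F\pi_F(z)],\qquad Z_c=1+aC_A\,g(z).
\end{equation}
Through four loops~\cite{CR,RUVV,GM},
\begin{align}
\pi_A={}&-\frac{97}{36}+\Big(\frac{59}4+8\zeta_3\Big)z-\Big(\frac{10499}{243}+\frac{256}9\zeta_3\Big)z^2
+\Big(\frac{113743}{1458}+\frac{4280}{27}\zeta_3+\frac83\zeta_4-\frac{640}{27}\zeta_5\Big)z^3,\nn\\
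\pi_F={}&\Big(\frac{55}3-16\zeta_3\Big)z+\Big(\frac{608}9\zeta_3-\frac{7402}{81}\Big)z^2
+\Big(\frac{393026}{729}-\frac{25888}{81}\zeta_3-\frac{1280}9\zeta_5\Big)z^3,\nn\\
g={}&1-\frac{95}{24}z+\Big(\frac{5161}{486}+\frac89\zeta_3\Big)z^2
+\Big(-\frac{150979}{2916}-\frac{20}{27}\zeta_3+\frac43\zeta_4\Big)z^3 .
\end{align}
The gluon terms are from appendix~A.1 of ref.~\cite{RUVV}. The ghost terms involve a single colour structure and can be read from eq.~(3.2) of ref.~\cite{GM}. By eq.~(\ref{MM}),
\begin{equation}
\sum_LD_L\big|_{C_AN^{L-1}}z^{L-1}=\frac{2g}J-\frac{\pi_A}{J^2},\qquad
\sum_LD_L\big|_{C_FN^{L-1}}z^{L-1}=-\frac{\pi_F}{J^2}.
\end{equation}
We also use~\cite{vSMS}
\begin{equation}
D_2\big|_{C_FN}=-\frac{55}3+16\zeta_3,\quad
D_3\big|_{C_AC_FN}=-\frac{41243}{81}+328\zeta_3+80\zeta_5,\quad
D_3\big|_{C_F^2N}=\frac{286}9+\frac{296}3\zeta_3-160\zeta_5 .
\end{equation}

\section{One-Loop Integrals\label{app:G}}

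In Schwinger parameters, a factor $\kappa^n$ shifts the dimension by $2n$. In the sense of analytic continuation,
\begin{equation}
\int\frac{d^4k}{\pi^2}\frac{\kappa^n}{x_1^\alpha x_2^\beta}
=\frac{\Gamma(n+\frac32)}{\Gamma(\frac32)}\,
\frac{\Gamma(2+n-\alpha)\Gamma(2+n-\beta)\Gamma(\alpha+\beta-2-n)}{\Gamma(\alpha)\Gamma(\beta)\Gamma(4+2n-\alpha-\beta)},
\qquad n=-1,0,1 .\label{Gn}
\end{equation}
Together with $Y(1+\delta)=\lambda-2x_1(1-\delta)$ and its image under $1\leftrightarrow2$, this gives
\begin{gather}
\av1=\frac\G{s(1-s)},\qquad\av\delta=\frac{v-u}{2-s}\av1,\qquad
\Big\langle\frac{1-\delta}\lambda\Big\rangle=-\frac\G u,\qquad
\Big\langle\frac{1+\delta}\lambda\Big\rangle=-\frac\G v,\qquad
\Big\langle\frac Y\lambda\Big\rangle=\frac\G s,\nn\\
\Big\langle\frac{Y(1+\delta)}\lambda\Big\rangle=(1-2u)\av1,\qquad
\Big\langle\frac{Y(1-\delta)}\lambda\Big\rangle=(1-2v)\av1 .\label{oneloop}
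\end{gather}

\section{The Slope of the Master Integral\label{app:m1}}

Put $x_1=r^2$ and $\phi=\phi_2$, so that $x_2=1+r^2-2r\cos\phi$ and $\sqrt\lambda=2r\sin\phi$. Since $1-c_1c_3=x_2\cot\phi/(r\sin\phi)$,
\begin{equation}
\av{I_0}-M_2=\frac2\pi\int_0^\infty\frac{dr}r\int_0^\pi d\phi\;W\,\Psi\cot\phi .
\end{equation}
The left side is $4\zeta_3+m_1v+O_2$. The function $\Psi$ is four times the Bloch--Wigner dilogarithm of $re^{i\phi}$. It is invariant under $r\to1/r$, and for $r<1$
\begin{equation}
\Psi=4\sum_{n\ge1}r^n\sin n\phi\,\Big(\frac1{n^2}-\frac{\ln r}n\Big),\qquad
\ln x_2=-2\sum_{j\ge1}\frac{r^j\cos j\phi}j .
\end{equation}
We differentiate with respect to $v$ at the origin and map $r>1$ to $r<1$:
\begin{equation}
m_1=\frac4\pi\int_0^1\frac{dr}r\int_0^\pi d\phi\;\Psi\cot\phi\,(\ln r-\ln x_2).
\end{equation}
For integer $n$, the integral $\frac1\pi\int_0^\pi d\phi\,\cot\phi\sin n\phi$ equals ${\rm sgn}\,n$ if $n$ is even and vanishes otherwise. The radial integrals are elementary, and
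\begin{equation}
\frac1{jn^2(n+j)}+\frac1{jn(n+j)^2}=\frac1{j^2n^2}-\frac1{j^2(n+j)^2}.
\end{equation}
Thus
\begin{equation}
\frac{m_1}{16}=-3\sum_{n\ {\rm even}}\frac1{n^4}
+\sum_{n+j\ {\rm even}}\big[1+{\rm sgn}(n-j)\big]\Big[\frac1{j^2n^2}-\frac1{j^2(n+j)^2}\Big],
\end{equation}
where $n,j\ge1$. In the first part of the double sum, the sign term cancels under $n\leftrightarrow j$. This leaves $(\frac34\zeta_2)^2+(\frac14\zeta_2)^2=\frac58\zeta_2^2$. In the second part put $n+j=2i$. It becomes $\frac14\sum_{i,j\ge1}[1+{\rm sgn}(i-j)]/(ij)^2=\frac14\zeta_2^2$. With $\zeta_2^2=\frac52\zeta_4$,
\begin{equation}
m_1=16\Big(-\frac3{16}\zeta_4+\frac38\zeta_2^2\Big)=12\zeta_4 .
\end{equation}

\end{document}
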